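\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Geom}{Geom}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\tilde{\mathcal{X}}}
\newcommand{\simp}{\operatorname{simp}}

\begin{document}

\title[Anatomy of the giant component]{Anatomy of the giant component:\\ An exact description at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
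Ding, Lubetzky and Peres showed that for fixed $\lambda>1$ the giant component of $\cG(n,\lambda/n)$ is contiguous to a model built in three steps: a kernel with Poisson degrees, i.i.d.\ geometric paths, and i.i.d.\ Poisson Galton-Watson trees. We replace contiguity by an identity. For bounded $\lambda\geq1$, including inside the critical window, the complex part of the random graph is exactly such a model conditioned on an event of probability bounded away from $0$. Thus every probability bound and moment bound for the model holds for the random graph, up to a constant factor. For all $n$ and $p$ we determine the best such factor among three-step models: it has order $1+\lambda(1+e^\lambda/n)^{-1/2}$, where $\lambda=-n\log(1-p)$. It follows that no three-step model gives contiguity when both $\lambda$ and $\log n+2\log\log n-\lambda$ tend to infinity. In the known regimes we show that contiguity holds in both directions, and that it cannot be improved to convergence in total variation.
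\end{abstract}

\maketitle

\section{Introduction}

The largest component $\GC$ of the Erd\H{o}s-R\'enyi random graph $\cG(n,p)$ changes its nature as $\lambda=np$ crosses $1$. By the work of Bollob\'as~\cite{Bollobas84} and {\L}uczak~\cite{Luczak90}, the change takes place in the window $\lambda=1+O(n^{-1/3})$. Beyond this window, with high probability (w.h.p.), $\GC$ is the only \emph{complex} component, that is, the only one with more edges than vertices.

The geometry of a complex component is described by its kernel, the paths that subdivide the kernel into the 2-core, and the trees that hang from the 2-core. {\L}uczak~\cite{Luczak91} studied the kernel as a random multigraph with given degrees, and Pittel and Wormald~\cite{PW} proved local limit theorems for the sizes of the giant and its 2-core. Inside the window, Addario-Berry, Broutin and Goldschmidt~\cite{ABG} constructed the scaling limit of a component from its kernel.

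The most complete descriptions are due to Ding, Kim, Lubetzky and Peres~\cite{DKLP}, for $\lambda=1+\epsilon$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$, and to Ding, Lubetzky and Peres~\cite{DLP}, for fixed $\lambda>1$. For $x>1$, write $x_*<1$ for its conjugate, defined by $x_*e^{-x_*}=xe^{-x}$. Both papers take $\mu=\lambda_*$ and a Gaussian $\Lambda$ with mean $\lambda-\mu$ and variance of order $1/(\epsilon n)$, and use the following model.
\begin{enumerate}[\indent(a)]
\item Draw $n$ i.i.d.\ $\Po(\Lambda)$ variables and keep those that are at least $3$, conditioning on an even sum. Let $\K$ be the configuration model with these degrees.
\item Subdivide the edges of $\K$ into paths of independent $\Geom(1-\mu)$ lengths.
\item Grow an independent Poisson$(\mu)$-Galton-Watson tree from every vertex.
\end{enumerate}
Their theorems state that a property which holds w.h.p.\ for the model also holds w.h.p.\ for $\GC$. They have many applications; see~\cite{KPT} for a recent one. However, they carry no rate, so they transfer neither tail bounds nor expectations. They are also one-sided, and they cover neither the critical window nor growing $\lambda$.

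Our first result shows that, once the parameters of the model are randomized in the right way, the comparison becomes exact. Let $\X$ be the \emph{complex part} of $\cG(n,p)$, the union of its complex components. Graphs are taken up to isomorphism.

\begin{maintheorem}\label{thm-exact}
Let $p=\lambda/(n+\lambda)$ with $1\leq\lambda\leq\lambda_0$, and put $\epsilon=\max\{\lambda-1,n^{-1/3}\}$. Define $\tX$ as follows.
\begin{enumerate}[\indent 1.]
\item Let $\ell\sim\mathcal N(\lambda,8\lambda^2/(\epsilon n))$, conditioned on $\ell>1$. Put $\mu=\ell_*$ and $\Lambda=\ell-\mu$. Given $\ell$, take independent variables
\[ N_d\sim\Po\Big(\frac{n\mu}{\lambda}\,\frac{\Lambda^d}{d!}\Big)\qquad(d\geq3),\]
conditioned on $\sum dN_d$ being even. Let $\K$ be the configuration model with $N_d$ vertices of degree $d$.
\item Subdivide the edges of $\K$ as in~\textup{(b)}.
\item Attach trees as in~\textup{(c)}.
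\end{enumerate}
There is $C=C(\lambda_0)$ such that, for every $n$ and every set of graphs $\cA$,
\begin{equation}\label{eq-dom}
\P(\X\in\cA)\leq C\,\P(\tX\in\cA).
\end{equation}
Moreover, $\X$ has exactly the law of $\tX$ conditioned on an event of probability $1/C$. The event is that $\tX$ is simple and that a coin, whose bias depends only on $\ell$ and on the number of vertices of $\tX$, lands heads.
\end{maintheorem}

Here $p=\lambda/n+O(n^{-2})$, and an error of this size changes $\cG(n,p)$ by $o(1)$ in total variation. If $\GC$ is complex then it is the largest component of $\X$. So \eqref{eq-dom} also compares $\GC$ with the largest component of $\tX$, up to the additive term $\P(\GC\text{ is not complex})$. This term is $o(1)$ when $\epsilon^3n\to\infty$. For fixed $\lambda>1$ it is exponentially small in $n$, by the large deviation bound of~\cite{OConnell} and a first moment bound on trees and unicyclic components of linear size.

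By \eqref{eq-dom}, $\E\phi(\X)\leq C\,\E\phi(\tX)$ for every nonnegative graph parameter $\phi$. As an example, fix $\lambda>1$ and let $L$ be the maximal length of a path of $\X$ that subdivides a kernel edge. Given $\ell$, the kernel of the model has $O(n\ell^2)$ edges on average, and $\log\ell_*$ is a Lipschitz function of $\ell$. Hence $\P(L>x)\leq Cn\,\E[\ell^2\ell_*^x]\leq C'n\lambda_*^x$ for integers $x\leq\sqrt n$. Contiguity locates $L$ up to $O_{\mathrm P}(1)$ but gives no tail bound.

We next allow an arbitrary $p$. A \emph{three-step model} is specified by a random triple $(N,\Lambda,\mu)$, with $N\geq0$ an integer, $\Lambda>0$ and $0\leq\mu<1$. Given the triple, draw $N$ i.i.d.\ $\Po(\Lambda)$ degrees, conditioned to be at least $3$ and to have an even sum. Let $\K$ be the configuration model with these degrees, and apply (b) and (c). All the models above are of this form. For large $\lambda$ the outcome is rarely simple, so we pass to $\simp(\tX)$, obtained by deleting loops, merging parallel edges, and keeping the components that are still complex.

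\begin{maintheorem}\label{thm-all}
There is an absolute constant $C$ with the following property. Let $n\geq1$ and $0<p<1$, and put
\[\lambda=-n\log(1-p),\qquad \beta=1+\frac{\lambda}{\sqrt{1+e^\lambda/n}}.\]
\begin{enumerate}[(i)]
\item There is an explicit three-step model $\tX$ such that, for every set of graphs $\cA$,
\[\P(\X\in\cA)\leq C\beta\,\P(\simp(\tX)\in\cA).\]
\item There is a set $\cA$ with $\P(\X\in\cA)\geq\frac12$ such that $\P(\simp(\tX)\in\cA)\leq C/\beta$ for every three-step model $\tX$.
\end{enumerate}
\end{maintheorem}

The factor $\beta$ has order $\lambda$ for $1\leq\lambda\leq\log n$, and it is always $O(\log n)$. It tends to infinity precisely when $\lambda\to\infty$ and $\log n+2\log\log n-\lambda\to\infty$. In that range the set in (ii) is a property of $\GC$, so the theorem of~\cite{DLP} fails there, whatever the law of the parameters. Even so, by (i), failure probabilities that are $o(1/\beta)$ in the model still transfer.

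Our last result recovers the theorems of~\cite{DKLP,DLP} together with their converses, and shows that the Gaussian in them may be replaced by its mean. It also shows that the coin in Theorem~\ref{thm-exact} cannot be removed.

\begin{maintheorem}\label{thm-contig}
Let $p=\lambda/n$, where $\lambda=1+\epsilon$ is bounded and $\epsilon^3n\to\infty$.
\begin{enumerate}[(i)]
\item Let $\tX$ be either the model of Theorem~\ref{thm-exact}, or the model \textup{(a)--(c)} with $\mu=\lambda_*$ and any $\Lambda=\lambda-\lambda_*+O_{\mathrm P}((\epsilon n)^{-1/2})$. For any sets $\cA_n$ of simple graphs, $\P(\GC\in\cA_n)\to0$ if and only if $\P(\tX\in\cA_n)\to0$.
\item Apply \textup{(b)} and \textup{(c)} to an arbitrary random pair $(\K,\mu)$, where $\K$ has minimum degree at least $3$. Whether or not the outcome is conditioned to be simple, its total variation distance from $\GC$ is bounded away from $0$.
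\end{enumerate}
\end{maintheorem}

\subsection{Main techniques and comparison with~\cite{DKLP,DLP}}
The earlier proofs pass through Kim's Poisson cloning~\cite{Kim} and the local limit theorems of~\cite{PW}. We use neither. Instead we compute the probability of a given graph under both laws and obtain an identity (Theorem~\ref{thm-identity}) valid for all values of $\Lambda$ and $\mu$. The configuration model contributes a factor $1/(2r-1)!!$, where $r$ is the number of kernel edges. Integrating the identity along a curve in the $(\Lambda,\mu)$-plane cancels this factor. We are free to choose the curve, and a good choice makes the resulting weights integrable (\S\ref{sec-bounded} and \S\ref{sec-all}). The lower bound is proved in \S\ref{sec-lower} and Theorem~\ref{thm-contig} in \S\ref{sec-contig}.

The shape of the model is taken from~\cite{DKLP,DLP}. The enumeration through kernels is classical; we use it in the form given by Janson, Knuth, {\L}uczak and Pittel~\cite{JKLP}. Gaussian integrals are a familiar device in graph enumeration, see e.g.~\cite{FSS,dP}, and accepting a sample according to its size is the principle behind Boltzmann samplers~\cite{DFLS}. A related comparison with a generative model was carried out for the $k$-core, $k\geq3$, in~\cite{CCKS}.

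\section{Preliminaries}\label{sec-prelims}

The constants $c,C>0$ are absolute, except in \S\ref{sec-bounded} and \S\ref{sec-contig}, where they may depend on an upper bound for $\lambda$. We write $\Po(x;j)$ and $\Bin(n,x;j)$ for point probabilities, and use the conventions $0^0=(-1)!!=1$. The law $\Geom(1-\mu)$ gives mass $(1-\mu)\mu^{j-1}$ to $j\geq1$.

\subsection{Cores and kernels}
Call a multigraph $F$ complex if all its components are; the empty graph is allowed. Repeatedly deleting leaves gives its 2-core, and then suppressing the vertices of degree $2$ gives its kernel, whose degrees are at least $3$. Throughout, $k$ denotes the number of vertices of $F$, and $N$ and $r$ the numbers of vertices and edges of its kernel. Thus $F$ has $k+r-N$ edges.

Automorphisms act on vertices and half-edges. For a labeled multigraph $H$ with multiplicities $m_{uv}$, put $\kappa(H)=\prod_u2^{-m_{uu}}\prod_{u\leq v}(m_{uv}!)^{-1}$. The sum of $\kappa$ over the labeled copies of $F$ on $[k]$ is $k!/|\Aut F|$.

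\subsection{Configuration model}
Given degrees $d_1,\dots,d_N$ with sum $2r$, match the half-edges uniformly at random. A labeled multigraph $H$ with these degrees is obtained with probability $\kappa(H)\prod d_i!/(2r-1)!!$.

\subsection{The Poisson multigraph}
Put $t=\lambda/n$. In the multigraph $\cG^*(n,t)$, each pair of vertices carries $\Po(t)$ edges and each vertex carries $\Po(t/2)$ loops, all independently. A labeled $H$ with $m$ edges has probability $e^{-tn^2/2}t^m\kappa(H)$. Let $\X^*$ be the complex part of $\cG^*(n,t)$, and write $P(F)=\P(\X^*=F)$. Let $\pi_s$ be the probability that $\cG^*(s,t)$ has no complex component, and let $\rho_s$ be the conditional probability, given this, that it is simple.

There are two ways to recover $\cG(n,p)$. If $p=1-e^{-t}$, we delete loops and merge parallel edges, so $\X$ is distributed as $\simp(\X^*)$. If $p=t/(1+t)$, we condition on being simple. Then for simple $F$,
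\begin{equation}\label{eq-simple}
\P(\X=F)=\frac{P(F)\rho_{n-k}}{\P(\cG^*(n,t)\text{ is simple})},
\end{equation}
and the denominator equals $e^{-tn^2/2}(1+t)^{\binom n2}\geq e^{-\lambda/2-\lambda^2/4}$.

Put $w_s=\pi_se^{ts^2/2}/s!$, and $w_s=0$ for $s<0$. Choosing the vertex set of the complex part gives
\begin{equation}\label{eq-P}
P(F)=\frac{n!}{|\Aut F|}\,t^{k+r-N}e^{-tn^2/2}\,w_{n-k}.
\end{equation}
Let $T(x)=\sum_{h\geq1}h^{h-1}x^h/h!$, so that $T(\mu e^{-\mu})=\mu$ for $0\leq\mu<1$. Trees and unicyclic multigraphs, weighted by $\kappa$, have exponential generating functions $T-T^2/2=\sum_h h^{h-2}x^h/h!$ and $-\frac12\log(1-T)$ respectively~\cite{JKLP}. Therefore
\begin{equation}\label{eq-gf}
\sum_{s}w_sz^s=(1-T)^{-1/2}\exp\Big(\frac{T-T^2/2}{t}\Big),\qquad T=T(tz),\quad |tz|<1/e.
\end{equation}

\subsection{Conjugate parameters}
For $\ell>1$ put $\Lambda=\ell-\ell_*$, so that $\ell_*=\ell e^{-\Lambda}\geq e^{-\ell}$. The map $\ell\mapsto\ell_*$ is smooth and decreasing, its derivative tends to $-1$ as $\ell\downarrow1$, and it decays exponentially at infinity together with its derivative. Hence $1-\ell_*\asymp1-1/\ell$, $\Lambda'\asymp1$ and $\Lambda|\ell_*'|\leq C(1-\ell_*)$. It follows that for $0<\alpha\leq1$ the function $\Lambda\sqrt{1-\alpha\ell_*}$ increases from $0$ to $\infty$, and that uniformly in $\alpha$,
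\begin{equation}\label{eq-jac}
\frac{d}{d\ell}\Big(\Lambda\sqrt{1-\alpha\ell_*}\Big)\asymp\sqrt{1-\alpha/\ell}.
\end{equation}

\subsection{Anti-concentration}
We need the following case of the Kolmogorov-Rogozin inequality~\cite{Rogozin}.
\begin{theorem}\label{thm-KR}
If $Y_1,\dots,Y_r$ are i.i.d.\ integer variables with $\max_y\P(Y_1=y)\leq1-\mu$, then $\max_y\P(Y_1+\dots+Y_r=y)\leq C/\sqrt{r\mu}$.
\end{theorem}

\section{The complex part of the Poisson multigraph}\label{sec-identity}

Let $Q_{N,\Lambda,\mu}(F)$ be the probability that $N$ i.i.d.\ $\Po(\Lambda)$ degrees, each conditioned to be at least $3$, have an even sum, and that the three steps then produce $F$. We use the notation
\[
g=1+\Lambda+\tfrac12\Lambda^2,\qquad f=e^\Lambda-g,\qquad b=\frac\mu t,\qquad v=\frac{\Lambda^2(1-\mu)}{2t},
\]
\[
\gamma_r(v)=\frac{(2v)^re^{-v}}{(2r-1)!!},\qquad R_\mu(s)=w_s\,(be^{-\mu})^s\,e^{-b(1-\mu/2)}.
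\]
Since $(2r-1)!!=2^r\Gamma(r+\frac12)/\sqrt\pi$, for every $r\geq0$ we have
\begin{equation}\label{eq-gamma}
\int_0^\infty\gamma_r(v)\frac{dv}{\sqrt{\pi v}}=1,\qquad\text{and}\qquad \frac{dv}{\sqrt{\pi v}}=\sqrt{\frac2{\pi t}}\;d\big(\Lambda\sqrt{1-\mu}\big).
\end{equation}

\begin{theorem}\label{thm-identity}
Let $F$ be a complex multigraph with $N\leq n$. For all $\Lambda>0$ and $0<\mu<1$,
\begin{equation}\label{eq-identity}
P(F)\,\gamma_r(v)=Q_{N,\Lambda,\mu}(F)\;W\,e^{-(\Lambda+\mu-\lambda)^2/2t}\,R_\mu(n-k),
\end{equation}
where
\[ W=\frac{\Po(bf;N)}{\Po(be^\Lambda;n)}=\frac{\Bin(n,fe^{-\Lambda};N)}{\Po(bg;n-N)}.\]
When $N=n$ the identity also holds at $\mu=0$, with the second expression for $W$.
\end{theorem}

We first compute the law of the model.

\begin{lemma}\label{lem-Q}
For a complex multigraph $F$ with parameters $k,N,r$,
\[Q_{N,\Lambda,\mu}(F)=\frac{N!}{|\Aut F|}\,\frac{\Lambda^{2r}(1-\mu)^r}{f^N(2r-1)!!}\,\mu^{k-N}e^{-\mu k}.\]
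\end{lemma}
\begin{proof}
Let $K$ be the kernel of $F$. A degree sequence with sum $2r$ has probability $\Lambda^{2r}f^{-N}/\prod d_i!$. Hence the first step produces a copy of $K$ with probability
\[\frac{N!}{|\Aut K|}\,\frac{\Lambda^{2r}}{f^N(2r-1)!!}.\]
Fix such a copy. A \emph{decoration} assigns an unlabeled rooted tree to each vertex, and to each edge a finite sequence of such trees, read from one half-edge to the other. The Galton-Watson tree equals a given rooted tree $\tau$ with probability $e^{-\mu|\tau|}\mu^{|\tau|-1}/|\Aut\tau|$. So each decoration that produces $F$ has probability $(1-\mu)^r\mu^{k-N}e^{-\mu k}/\prod|\Aut\tau|$, where the product runs over its trees.

These decorations form one orbit of $\Aut K$. If $S$ is the stabilizer of one of them, the orbit has $|\Aut K|/|S|$ elements, and $|\Aut F|=|S|\prod|\Aut\tau|$. Thus, given $K$, the outcome is $F$ with probability
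\begin{equation}\label{eq-givenK}
\frac{|\Aut K|}{|\Aut F|}(1-\mu)^r\mu^{k-N}e^{-\mu k}.
\end{equation}
Multiplying the two displays proves the lemma.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-identity}}}]
Both expressions for $W$ equal $(n!/N!)f^Nb^{N-n}e^{bg-n\Lambda}$. Substitute $\Lambda^2(1-\mu)=2tv$ and $\mu=tb$ in Lemma~\ref{lem-Q}, and put $y=\Lambda+\mu$. The powers of $b$ and $f$ cancel, and the right side of \eqref{eq-identity} becomes
\[
\frac{n!}{|\Aut F|}\,t^{k+r-N}w_{n-k}\frac{(2v)^r}{(2r-1)!!}\exp\Big(bg-b+\frac{b\mu}2-ny-\frac{(y-\lambda)^2}{2t}\Big).
\]
Now $ny+(y-\lambda)^2/2t=y^2/2t+tn^2/2$ and $bg-b+b\mu/2=y^2/2t-v$. The exponent is therefore $-v-tn^2/2$, and \eqref{eq-P} gives the claim. The case $\mu=0$ follows by continuity.
\end{proof}

The factor $R_\mu$ accounts for the components outside the complex part. The next bound is uniform as $\mu\to1$, which is what allows us to enter the critical window.

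\begin{lemma}\label{lem-R}
For all $t>0$, $0\leq\mu<1$ and $s$, we have $R_\mu(s)\leq C/\sqrt{1+b}$.
\end{lemma}
\begin{proof}
The case $\mu=0$ is trivial. Put $a_h=h^{h-2}(\mu e^{-\mu})^h/h!$ and $T_\theta=T(\mu e^{-\mu+i\theta})$. Cauchy's formula for \eqref{eq-gf} on the circle $|z|=be^{-\mu}$ gives
\[
R_\mu(s)\leq\frac1\pi\int_0^\pi|1-T_\theta|^{-1/2}\exp\Big(-\frac1t\sum_ha_h(1-\cos h\theta)\Big)d\theta.
\]
Let $L=((1-\mu)^2+\theta)^{-1}$, and note that $L\geq1/(1+\pi)$. For $1\leq h\leq\max\{1,L\}$ we have $1-\cos h\theta\geq ch^2\theta^2$ and $a_h\geq c\mu h^{-5/2}$. The latter is clear for $h=1$. For $2\leq h\leq L$ it follows from Stirling's formula, since then $\mu\geq\frac14$ and $(\mu e^{1-\mu})^h\geq e^{-C(1-\mu)^2h}\geq c$. Summing over these $h$,
\begin{align*}
\sum_ha_h(1-\cos h\theta)&\geq c\mu\theta^2L^{1/2},\\
\operatorname{Re}(1-T_\theta)=1-\mu+\sum_hha_h(1-\cos h\theta)&\geq1-\mu+c\mu\theta^2L^{3/2}\geq cL^{-1/2}.
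\end{align*}
In the last step the term $1-\mu$ suffices if $\mu\leq\frac12$ or $\theta\leq(1-\mu)^2$, and otherwise $\theta\geq1/(2L)$.

Substitute $x=\theta L^{1/4}$, which satisfies $x\leq\pi$ and $dx/d\theta\geq\frac34L^{1/4}$. We obtain $R_\mu(s)\leq C\int_0^\pi e^{-cbx^2}dx\leq C/\sqrt{1+b}$.
\end{proof}

\section{Constructing the giant for bounded average degree}\label{sec-bounded}

We integrate \eqref{eq-identity} along the curve
\[\Lambda=\ell-\ell_*,\qquad\mu=\min\{\lambda,1\}\,\ell_*\qquad(\ell>1),\]
on which $v$ increases from $0$ to $\infty$. Put $Q_\ell(F)=\Po(bf;N)\,Q_{N,\Lambda,\mu}(F)$. By \eqref{eq-gamma},
\begin{equation}\label{eq-mixture}
P(F)=\int_1^\infty Q_\ell(F)\,a(\ell,k)\,d\ell,
\end{equation}
where
\[
a(\ell,k)=\sqrt{\frac2{\pi t}}\;\frac{e^{-(\Lambda+\mu-\lambda)^2/2t}}{\Po(be^\Lambda;n)}\,R_\mu(n-k)\,\frac d{d\ell}\big(\Lambda\sqrt{1-\mu}\big).
\]
Both sides of \eqref{eq-mixture} vanish when $k>n$.

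A $\Po(bf)$ number of truncated Poisson degrees is the same as independent counts $N_d\sim\Po(b\Lambda^d/d!)$ for $d\geq3$. Their degree sum is even with probability at least $\frac12$, since a Poisson variable is. So in the setting of Theorem~\ref{thm-exact},
\begin{equation}\label{eq-parity}
Q_\ell(F)=e_\ell\,\P(\tX=F\mid\ell)\qquad\text{for some }e_\ell\in[\tfrac12,1].
\end{equation}

\begin{lemma}\label{lem-gauss}
Let $1\leq\lambda\leq\lambda_0$, and let $\varphi$ be the density of $\mathcal N(\lambda,\sigma^2)$, where $\sigma^2=8\lambda^2/(\epsilon n)$ and $\epsilon=\max\{\lambda-1,n^{-1/3}\}$. Then $a(\ell,k)\leq C\varphi(\ell)$ for all $\ell>1$ and all $k$.
\end{lemma}
\begin{proof}
Here $\Lambda+\mu=\ell$ and $be^\Lambda=n\ell/\lambda$. By Stirling's formula, $1/\Po(nx;n)\asymp\sqrt n\,e^{n(x-1-\log x)}$ uniformly in $x>0$. Together with \eqref{eq-jac}, this gives
\begin{equation}\label{eq-a}
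a(\ell,k)\asymp\sqrt n\,R_\mu(n-k)\sqrt{\frac{1-1/\ell}t}\;e^{-I(\ell)/t},\qquad I(\ell)=\int_\lambda^\ell(x-\lambda)\Big(1-\frac1x\Big)dx.
\end{equation}
The function $1-1/x$ is concave and nonnegative between $\ell$ and $\lambda$. It therefore lies above the linear function that vanishes at the smaller endpoint and agrees with it at the larger one. Hence
\begin{equation}\label{eq-I}
I(\ell)\geq\frac{(\ell-\lambda)^2}6\Big(1-\frac1{\max\{\ell,\lambda\}}\Big).
\end{equation}
Put $Z=(\ell-\lambda)/\sigma$. If $\max\{\ell,\lambda\}\geq1+\epsilon$, the last factor is at least $\epsilon/(2\lambda)$, and so $I/t\geq\frac23Z^2$. Otherwise $\epsilon=n^{-1/3}$ and $|\ell-\lambda|\leq\epsilon$, so $Z^2\leq1$. In both cases $I/t\geq\frac23Z^2-1$.

Since $\epsilon^3n\geq1$, we have $\sigma\leq C\epsilon\leq C$. Thus $(1-1/\ell)/t\leq C\sigma^{-2}(1+|Z|)$. By Lemma~\ref{lem-R}, $\sqrt nR_\mu\leq C\sqrt{\lambda/\mu}\leq Ce^{\ell/2}\leq Ce^{C|Z|}$. Altogether,
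\[a(\ell,k)\leq C\sigma^{-1}e^{C|Z|-2Z^2/3}\leq C'\varphi(\ell).\qedhere\]
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-exact}}}]
The density of $\ell$ is a function $\tilde\varphi$ with $\varphi\leq\tilde\varphi\leq2\varphi$ on $(1,\infty)$. Since $p=t/(1+t)$, we may combine \eqref{eq-simple}, \eqref{eq-mixture} and \eqref{eq-parity}. For every simple $F$,
\begin{equation}\label{eq-coin}
\P(\X=F)=\int_1^\infty\P(\tX=F\mid\ell)\,q(\ell,k)\,\tilde\varphi(\ell)\,d\ell,
\end{equation}
where
\[q(\ell,k)=\frac{e_\ell\,\rho_{n-k}\,a(\ell,k)}{\tilde\varphi(\ell)\,\P(\cG^*(n,t)\text{ is simple})}\]
and $q=0$ for $k>n$. By Lemma~\ref{lem-gauss}, $q\leq C$ for some $C=C(\lambda_0)$, which gives \eqref{eq-dom}. Now toss a coin with bias $q(\ell,k)/C$. The probability that $\tX=F$ and the coin lands heads is $\P(\X=F)/C$ for each simple $F$, which is the second assertion.
\end{proof}

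\section{Constructing the giant at all densities}\label{sec-all}

For large $\lambda$ the above curve is wasteful: a Poisson number of kernel vertices fluctuates by $\sqrt n$, far more than the true number does. We therefore let $\mu$ depend on $N$. For $0\leq N\leq n$ put
\[j=n-N,\qquad \mu=\frac{tj}{g(\Lambda)}.\]
On the interval $\{\Lambda>0:\mu<1\}$, the function $\Lambda\sqrt{1-\mu}$ increases from $0$ to $\infty$. Define a measure on the pairs $(N,\Lambda)$ with $\mu<1$ by
\begin{equation}\label{eq-m}
m(N,d\Lambda)=\Bin(n,fe^{-\Lambda};N)\sqrt{\frac{1+j}{1+j/g}}\;e^{-(\Lambda+\mu-\lambda)^2/2t}\;\frac{d\big(\Lambda\sqrt{1-\mu}\big)}{\sqrt t}.
\end{equation}

\begin{lemma}\label{lem-mass}
If $\lambda\geq16$, the total mass of $m$ is at most $C\beta$.
\end{lemma}
\begin{proof}
If $\Lambda\leq\lambda/2$ then $\lambda-\Lambda-\mu\geq\lambda/3$. So this region has mass at most $(n+1)^{3/2}e^{-n\lambda/18}\lambda/\sqrt t\leq C$.

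Now let $\Lambda>\lambda/2$. Then $g\geq\lambda^2/8$ and $\mu\leq\lambda/g\leq\frac12$. As $\Lambda g'/g\leq2$, the derivative of $\Lambda\sqrt{1-\mu}$ is at most $1+\mu/\sqrt{1-\mu}\leq2$. For fixed $\Lambda$, view the sum over $N$ as an expectation over $j\sim\Bin(n,ge^{-\Lambda})$, so that $\E\mu=\lambda e^{-\Lambda}$.

The function $\Lambda+\lambda e^{-\Lambda}-\lambda$ has derivative at least $\frac12$ in this region and vanishes at $\Lambda_0=\lambda-\lambda_*$. Also, $(\mu-\E\mu)^2/t=t(j-\E j)^2/g^2\leq(j-\E j)^2/n$. Using $(x+y)^2\geq x^2/2-y^2$, we get
\[
e^{-(\Lambda+\mu-\lambda)^2/2t}\leq e^{-(\Lambda-\Lambda_0)^2/16t}\;e^{(j-\E j)^2/2n}.
\]
Hoeffding's inequality gives $\E e^{(j-\E j)^2/n}\leq3$, and concavity in $j$ gives
\[\E\frac{1+j}{1+j/g}\leq\frac{1+nge^{-\Lambda}}{1+ne^{-\Lambda}}=:B(\Lambda)^2.\]
By the Cauchy-Schwarz inequality, the mass of the region is at most
\[C\int_{\lambda/2}^\infty B(\Lambda)\,e^{-(\Lambda-\Lambda_0)^2/16t}\,\frac{d\Lambda}{\sqrt t}.\]
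We have $B(\lambda)\leq\beta$ and $|(\log B)'|\leq1$, so $B(\Lambda)\leq\beta e^{1+|\Lambda-\Lambda_0|}$. This proves the lemma when $t\leq1$. When $t>1$ we have $n<2\Lambda$, so $B(\Lambda)^2\leq1+2\Lambda ge^{-\Lambda}\leq C$, and the integral is bounded.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-all}(i)}}]
Since $\X$ is distributed as $\simp(\X^*)$, it suffices to find a measure $\nu$ on triples, of total mass at most $C\beta$, such that $P(F)\leq C\int Q_{N,\Lambda,\mu}(F)\,d\nu$ for all $F$. The model is then given by the normalization of $\nu$, because conditioning on an even degree sum only increases $Q_{N,\Lambda,\mu}(F)$.

Suppose $\lambda\geq16$. On our curve $bg=j$, and $1/\Po(j;j)\leq C\sqrt{1+j}$. Integrate \eqref{eq-identity} using \eqref{eq-gamma} and the second expression for $W$, and apply Lemma~\ref{lem-R} with $b=j/g$. This shows that we may take $\nu=m$, and Lemma~\ref{lem-mass} bounds its mass.

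For $1\leq\lambda<16$, the claim follows from \eqref{eq-mixture} and Lemma~\ref{lem-gauss}.

For $\lambda<1$ we again use \eqref{eq-mixture}, and it remains to show that $\int\sup_ka(\ell,k)\,d\ell\leq C$. Now $b=n\ell_*$ and $be^\Lambda=n\ell$. Put $\delta=\ell-1$ and $\psi=1-\lambda/\ell$. Then $\Lambda+\mu-\lambda=\delta+(1-\lambda)(1-\ell_*)\geq\delta$. By \eqref{eq-I} with $1$ in place of $\lambda$,
\[
\frac{\delta^2}2-\lambda(\delta-\log\ell)\geq(1-\lambda)\frac{\delta^2}2+\lambda\frac{\delta^2}6\Big(1-\frac1\ell\Big)\geq\frac{\psi\delta^2}6.
\]
Stirling's formula, Lemma~\ref{lem-R} and \eqref{eq-jac} now give
\[a(\ell,k)\leq Ce^{\delta/2}\sqrt{\psi/t}\;e^{-\psi\delta^2/6t}\leq C'\sqrt{\psi/t}\;e^{-\psi\delta^2/12t},\]
where we used that $t\leq1$, and that $\psi\geq\frac12$ for $\delta\geq1$. As $\psi$ is increasing, $x=\delta\sqrt{\psi/t}$ satisfies $dx\geq\sqrt{\psi/t}\,d\ell$. The integral is therefore bounded.
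\end{proof}

\section{The cost of independent paths}\label{sec-lower}

This section proves Theorem~\ref{thm-all}(ii). Put $J=n\lambda^2e^{-\lambda}$. The giant has order $J$ vertices of degree $2$. If they come from independent subdivisions, the size of the graph fluctuates by at least order $\sqrt J$, whereas the size of the giant fluctuates by at most order $\sqrt{1+ne^{-\lambda}}$. The ratio of these two quantities is exactly $\beta-1$.

We may assume that $\beta$ exceeds a large absolute constant, since otherwise we take $\cA$ to be the set of all graphs. Then $\lambda$, $J$ and $n$ are large, $\beta-1\leq\lambda\leq2\log n$, and $(\beta-1)^2\leq J\leq n$.

Let $Y$ be the number of vertices of $\cG(n,p)$ in components of size at most $n/2$. For a constant $M$, let $\cA$ be the set of graphs whose largest component has
\begin{itemize}
\item at most $n$ vertices and at least $2n$ edges,
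\item a number of vertices within $M\sqrt{1+ne^{-\lambda}}$ of $n-\E Y$, and
\item at least $J/4$ vertices of degree $2$.
\end{itemize}

\begin{lemma}\label{lem-true}
For a suitable absolute constant $M$, we have $\P(\X\in\cA)\geq\frac12$ and $\P(\GC\in\cA)\geq\frac12$.
\end{lemma}
\begin{proof}
Let $c_i$ be the expected number of components of size $i$. Counting spanning trees gives $c_i\leq\frac n\lambda i^{-2}(e\lambda)^ie^{-\lambda i+ti^2}$. Hence
\[\Sigma:=\sum_{i\leq n/2}i^2c_ie^{ti^2/2}\leq Cne^{-\lambda},\]
where we use $ti^2\leq C$ for $i\leq5$, and $\frac32ti^2\leq\frac34\lambda i$ for the other terms. Two distinct overlapping sets cannot both be components. For disjoint sets of sizes $i$ and $i'$, the probability that both are components is $e^{tii'}$ times the product of the two probabilities. As $e^{tii'}-1\leq tii'e^{t(i^2+i'^2)/2}$, we obtain
\[\E Y\leq\Sigma\leq Cne^{-\lambda},\qquad\var Y\leq\Sigma+t\Sigma^2\leq Cne^{-\lambda}.\]

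Let $X_2$ be the number of vertices of degree $2$ in $\cG(n,p)$. Its mean is at least $0.4J$. For two distinct vertices, the events of having degree $2$ have covariance
\[p(1-p)\big(\Bin(n-2,p;1)-\Bin(n-2,p;2)\big)^2\leq Ct\lambda^4e^{-2\lambda},\]
so $\var X_2\leq CJ$.

Consequently, each of the following events has probability at least $0.9$:
\begin{itemize}
\item $|Y-\E Y|\leq M\sqrt{1+ne^{-\lambda}}$;
\item $Y\leq J/12$;
\item $X_2\geq J/3$;
\item every set of at least $n/2$ vertices spans at least $2n$ edges.
\end{itemize}
The last one fails with probability at most $2^ne^{-c\lambda n}$, by Chernoff's bound. When all four hold, $\GC$ has $n-Y$ vertices, is complex, and belongs to $\cA$.
\end{proof}

Call a vertex of $\K$ \emph{bad} if it has fewer than three distinct neighbors other than itself. In any three-step model, given $(N,r,\mu)$, a degree sequence with all $d_i\geq3$ and $\sum d_i=2r$ has probability proportional to $\prod1/d_i!$.

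\begin{lemma}\label{lem-kernel}
Given $(N,r,\mu)$, the kernel is disconnected with probability at most $Cr^{-2/3}$, and the expected number of bad vertices is at most $C$.
\end{lemma}
\begin{proof}
Fix the degrees. A set of vertices with degree sum $2h$ is a union of components with probability $\binom rh/\binom{2r}{2h}\leq\binom rh^{-1}$. It suffices to consider $2\leq h\leq r/2$. Such a set has at most $2h/3$ vertices, and $N\leq2r/3$. With $x=h/(r-h)\leq1$, the number of such sets is therefore at most
\[x^{-2h/3}(1+x)^{2r/3}\leq\Big(C\sqrt h\binom rh\Big)^{2/3},\]
by Stirling's formula. The first claim follows, since $\sum_{h=2}^{r/2}h^{1/3}(h/r)^{h/3}\leq Cr^{-2/3}$.

For the second claim we may assume $N\geq2$. If a vertex $u$ is bad, then among its first three half-edges, either one is matched within $u$ or two are matched into the same vertex. Given the degrees, this has probability at most $Cd_u/r+C\sum_id_i^2/r^2$. It thus suffices to show that $\E d_1^2\leq C(r/N)^2$. Moving one unit from $d_1$ to $d_2$ is a bijection from $\{d_1\geq4\}$ to $\{d_2\geq4\}$, and comparing the weights gives
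\[\E[d_1(d_1-1);\,d_1\geq4]=\E[d_1d_2;\,d_2\geq4]\leq\frac{(2r)^2}{N(N-1)}.\]
As $r\geq3N/2$, this is enough.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-all}(ii)}}]
By Lemma~\ref{lem-true}, it remains to bound $\P(\simp(\tX)\in\cA)$. Condition on $(N,r,\mu)$. In any component of $\simp(\tX)$ the number of edges exceeds the number of vertices by at most $r$, so we may assume $r\geq n$. By Lemma~\ref{lem-kernel}, $\tX$ is then connected except with probability $Cn^{-2/3}\leq C'/\beta$. If it is connected, then $\simp(\tX)$ is either empty or a connected graph on all $k$ vertices of $\tX$. Let $c_0$ be a small absolute constant.

Suppose that $r\mu\leq c_0J$, so that $\mu\leq c_0$. The number $k-N$ of vertices outside the kernel has mean and variance $O(r\mu)$. For small $c_0$, Chebyshev's inequality gives $\P(k-N\geq J/8)\leq C/J$. By Lemma~\ref{lem-kernel}, the probability of having at least $J/8$ bad vertices is also at most $C/J$. A vertex of degree $2$ in $\simp(\tX)$ is either bad or outside the kernel. Hence $\cA$ has probability at most $C/J\leq C'/\beta$.

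Suppose now that $r\mu>c_0J$. For a kernel edge $e$, let $Y_e$ be the total size of the trees rooted at the interior vertices of its path. The $Y_e$ are i.i.d., and $k-\sum Y_e$ is independent of them. Let $S_i$ be the total size of $i$ independent trees. The sequence $S_i$ is strictly increasing, so for every $y$,
\[\P(Y_e=y)=(1-\mu)\sum_{i\geq0}\mu^i\,\P(S_i=y)\leq1-\mu.\]
By Theorem~\ref{thm-KR}, $k$ lies in the interval prescribed by $\cA$ with probability at most $C\sqrt{(1+ne^{-\lambda})/J}\leq C'/\beta$.
\end{proof}

\section{Contiguity and total variation}\label{sec-contig}

Assume now that $\lambda=1+\epsilon$ is bounded and $\epsilon^3n\to\infty$. As noted after Theorem~\ref{thm-exact}, we may replace $p$ by $t/(1+t)$. We may also replace $\GC$ by $\X$, since they are equal w.h.p.\ \cite[Theorem~5.12]{JLR}. We begin with a matching lower bound for Lemma~\ref{lem-R}.

\begin{lemma}\label{lem-local}
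Fix $M$. Let $|\ell-\lambda|\leq M/\sqrt{\epsilon n}$ and $\mu=\ell_*$, and suppose that $x=(s-b)\sqrt{(1-\mu)/b}$ satisfies $|x|\leq M$. Then for large $n$,
\[\rho_sR_\mu(s)\asymp n^{-1/2}e^{-x^2/2},\]
with implicit constants independent of $M$.
\end{lemma}
\begin{proof}
By definition, $R_\mu(s)=\pi_s\Po(b;s)\,e^{t(s-b)^2/2}$. Here $b\asymp n$, $1-\mu\asymp\epsilon$ and $|s-b|^3/b^2\to0$. Stirling's formula gives $R_\mu(s)=(1+o(1))\pi_s(2\pi b)^{-1/2}e^{-x^2/2}$.

Next, $1-ts\geq c\epsilon$. The expected number of minimal connected subgraphs of $\cG^*(s,t)$ with more edges than vertices is at most $C\sum_hh^2s^ht^{h+1}\leq C/(\epsilon^3n)$. Thus $\pi_s\to1$. Finally, $\rho_s\geq e^{-3/4}-(1-\pi_s)$ by the bound following \eqref{eq-simple}.
\end{proof}

Until the end of the section, unless $\ell$ is mentioned, the quantities $b,f,g,v$ are evaluated at $\mu=\lambda_*$ and $\Lambda=\lambda-\lambda_*$. Then $b(f+g)=n$ and $bf\asymp v\asymp\epsilon^3n$. Let $\hat Q$ be the law of the model (a)--(c) with these deterministic parameters. Its parity condition has probability $\frac12(1+(1-2\eta)^n)\geq\frac12$, where $\eta\leq\frac12$ is the probability that $\Po(\Lambda)$ is odd and at least $3$. Define
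\[
\mathcal T_M=\Big\{F:\ |N-bf|\leq M\sqrt{\epsilon^3n},\ \ |r-v|\leq M\sqrt{\epsilon^3n},\ \ |n-k-b|\leq M\sqrt{n/\epsilon}\Big\}.
\]

\begin{lemma}\label{lem-tight}
Under $\hat Q$, under the model of Theorem~\ref{thm-exact}, and under the law of $\X$, the probability of $\mathcal T_M^c$ tends to $0$ as $n\to\infty$ and then $M\to\infty$.
\end{lemma}
\begin{proof}
Consider the model of Theorem~\ref{thm-exact}, given $\ell=\lambda+O((\epsilon n)^{-1/2})$, and evaluate all parameters at $\ell$. Before the parity conditioning, $N$ and half the degree sum have means $bf$ and $v$, and variances $O(\epsilon^3n)$. The conditioning at most doubles probabilities.

The size of a Galton-Watson tree has mean $1/(1-\mu)$, second moment $O(\epsilon^{-3})$ and third moment $O(\epsilon^{-5})$. Hence the variables $Y_e$ of \S\ref{sec-lower} satisfy $\var Y_e\asymp\epsilon^{-4}$ and $\E Y_e^3=O(\epsilon^{-6})$. Given the kernel, $k$ therefore has variance $O(r\epsilon^{-4})$ and mean
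\[\frac N{1-\mu}+\frac{r\mu}{(1-\mu)^2},\]
which equals $\Lambda/t$ when $N=bf$ and $r=v$. By Chebyshev's inequality, $(N,r,k)$ is tight around $(bf,v,\Lambda/t)$ on the scales that define $\mathcal T_M$.

The derivatives in $\ell$ of these three centers are $O(\epsilon^2n)$, $O(\epsilon^2n)$ and $O(n)$, and $\Lambda/t=n-b$ at $\ell=\lambda$. This proves the claim for the model of Theorem~\ref{thm-exact}. The same computation at $\ell=\lambda$ applies to $\hat Q$. The claim for $\X$ follows from \eqref{eq-dom}.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-contig}}}]
Apply Theorem~\ref{thm-identity} with $\Lambda+\mu=\lambda$ and the second expression for $W$, and use \eqref{eq-simple} and Lemma~\ref{lem-local}. For simple $F\in\mathcal T_M$ with kernel $K$, and large $n$, we obtain
\begin{equation}\label{eq-ratio}
\frac{\P(\X=F)}{\hat Q(F)}\asymp\xi_K\,e^{-x^2/2},\qquad \xi_K=\frac1{\sqrt n\,\Po(bg;n-N)\,\gamma_r(v)}.
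\end{equation}
Here $x=(n-k-b)\sqrt{(1-\mu)/b}$, and the implicit constants do not depend on $M$. By Stirling's formula, $\xi_K$ lies between two positive constants that depend on $M$. With Lemma~\ref{lem-tight}, this proves (i) for $\hat Q$.

Now replace $\Lambda$ by $\Lambda'$, where $|\Lambda'-\Lambda|\leq M/\sqrt{\epsilon n}$, and put $\delta=|\Lambda'/\Lambda-1|=o(1)$. For $d\geq3$ we have $|\Po(\Lambda';d)/\Po(\Lambda;d)-1|\leq C\delta d2^d$, and the probability of $\{0,1,2\}$ is bounded away from $0$. So for a Poisson variable $D$, the $\chi^2$-divergence between the two laws of $D\mathbf 1_{\{D\geq3\}}$ is at most $C\delta^2\Lambda^3\leq CM^2/n$, in either direction. The likelihood ratio of $n$ independent copies then has second moment at most $e^{CM^2}$. By the Cauchy-Schwarz inequality, the probability of an event in either model is at most $C(M)$ times the square root of its probability in the other. This extends (i) to random $\Lambda$.

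For the model of Theorem~\ref{thm-exact}, one direction is \eqref{eq-dom}. For the other, suppose that $|\ell-\lambda|\leq M/\sqrt{\epsilon n}$ and $F\in\mathcal T_M$. Then $I(\ell)/t\leq CM^2$, so \eqref{eq-a} and Lemma~\ref{lem-local} give $q(\ell,k)\geq c(M)$. The converse now follows from \eqref{eq-coin} and Lemma~\ref{lem-tight}.

We turn to (ii). Let $Q$ be the law of the outcome. Call a kernel $K$ \emph{typical} if it is simple and satisfies the first two conditions of $\mathcal T_M$. The configuration model is simple with probability bounded away from $0$ whenever $\sum d_i\to\infty$ and $\sum d_i^2=O(\sum d_i)$, by~\cite{Janson}. So for a large fixed $M$, typical kernels have $\hat Q$-probability at least $c$.

Fix a typical $K$. Every $F$ with kernel $K$ is simple. By \eqref{eq-givenK}, on these graphs $Q(F)/\hat Q(F)$ is a nonnegative mixture of exponential functions of $k$. It is therefore a convex function of $x$. On the other hand, \eqref{eq-ratio} provides a constant $B>1$ and a number $\zeta_K\geq c$ such that
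\[
\frac{\P(\X=F)}{\hat Q(F)}\geq3\zeta_K\ \text{ if }|x|\leq1,\qquad \frac{\P(\X=F)}{\hat Q(F)}\leq\zeta_K\ \text{ if }B\leq|x|\leq B+1.
\]
A convex function is either at most $2\zeta_K$ throughout $[-1,1]$, or larger than $2\zeta_K$ throughout one of $[-B-1,-B]$ and $[B,B+1]$. Hence, on one of these three intervals, $|\P(\X=F)-Q(F)|\geq\zeta_K\hat Q(F)$.

Under $\hat Q(\cdot\mid K)$ the variable $x$ has bounded mean. It is the sum of an affine function of $\sum Y_e$, whose variance has order $1$, and an independent term of bounded variance. By the moment bounds in the proof of Lemma~\ref{lem-tight} and the Berry-Esseen theorem, the first term is asymptotically Gaussian. So each of the three intervals has probability at least $c$. Summing over typical $K$ gives $\sum_F|\P(\X=F)-Q(F)|\geq c'$, as required.
\end{proof}

\end{document}
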